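\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\graft}{\triangleright}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\ep}{\varepsilon}
\newcommand{\np}{\mathrm{np}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\ad}{\operatorname{ad}}

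\title{Cointeraction, Models and Solutions for\\ Planar Regularity Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planar regularity structures were proposed by Rahm as an algebraic setting for singular SPDEs on homogeneous spaces. His main result is that renormalisation by trees cointeracts with recentering. We determine all renormalisations with this property. They include Lie bracket counterterms, which cannot be avoided. We then construct planar models and characterise when they converge. They solve the heat equation with multiplicative noise on every Lie group and homogeneous space, in any dimension and in the whole subcritical range.
\end{abstract}

\section{Introduction}

Regularity structures \cite{H} extend rough paths to a source of higher dimension. Planarly branched rough paths \cite{CEMM} extend them to a curved target. Rahm \cite{R} introduced planar regularity structures in order to do both at once. Following the non-planar constructions of \cite{BM,BK}, he put a deformed post-Lie product on decorated planar trees, derived from it one coaction for recentering and one for renormalisation, and proved that the two cointeract.

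This leaves three things open. The counterterms of \cite{R} contain no Lie brackets. Models are built only from rough paths, and without analytic bounds. Finally, no partial differential equation is solved. The closest analytic result for planar trees that we know is the universal limit theorem of \cite{GLM}, for paths of roughness in $(\frac14,\frac13]$.

\smallskip

We address all three points. Let $G$ be a Lie group with Lie algebra $\g$. We study maps $g:\RR_+\times\mathbb{T}^d\to G$ that satisfy
\begin{align}\label{eq:main}
\mathcal{N}(g):=g^{-1}\partial_tg-\sum_{i=1}^d\partial_i(g^{-1}\partial_ig)=\sum_{l=1}^mf_l(g)\xi_l+f_0(g,g^{-1}\partial g).
\end{align}
Here $\partial$ is the spatial gradient, the $f_l$ are smooth and $\g$-valued, and $f_0(g,p)$ is a polynomial of degree at most two in $p\in\g^d$. The noises have parabolic regularity $\alpha-2$ with $\alpha\in(0,1)$, which is the whole singular subcritical range. Our results are the following.
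\begin{enumerate}
\item We prove cointeraction for counterterms that are Lie polynomials in trees, and we classify all renormalisations that cointeract with recentering (Theorem \ref{thm:coint}). The cointeraction of \cite{R} is a special case. Its counterterms do not suffice for \eqref{eq:main} (Example \ref{ex:heis}).
\item Every smooth noise and every counterterm define a planar model, with the analytic bounds. A sequence of such models converges if and only if the underlying non-planar models converge and one explicit combination of brackets converges (Theorem \ref{thm:model}).
\item The solution of the renormalised equation \eqref{eq:main} is a continuous function of the planar model, and the model gives its local Lie--Butcher expansion (Theorem \ref{thm:group}). The same counterterms renormalise equations on homogeneous spaces (Theorem \ref{thm:hom}).
\end{enumerate}
For the analysis we adapt the structure of \cite{R} to the equation, see Remark \ref{rem:compare}. We use the non-planar theory \cite{H,BHZ,BCCH} as a tool and prove no new stochastic estimates. Operators of higher order and curved sources are not treated.

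\smallskip

The existence of covariant counterterms for manifold-valued equations is not new. In one space dimension, with reflection symmetric regularisations, it is due to Bruned, Gabriel, Hairer and Zambotti \cite{BGHZ} for white noise, and to Bruned and Dotsenko \cite{BD} in the subcritical range; see the survey \cite{B}. Those works use non-planar trees in charts. What we add is the planar model, the criterion for its convergence, and an explicit formula for the counterterm. Our argument is deterministic and assumes no symmetry of the noise.

Several of our tools are borrowed. The view of renormalisation as a morphism of a free pre-Lie or post-Lie algebra comes from \cite{BCFP,BCCH,FM,R2}. Moving exponential charts come from Lie group integrators \cite{MK}. Building a model by recentering a family of formal solutions, and the three-point argument, follow \cite{LOTT}.

\smallskip

Section \ref{sec:prelim} collects what we need from earlier work. Section \ref{sec:coint} treats cointeraction, Section \ref{sec:models} treats planar models, and Section \ref{sec:eq} treats the equations.

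\section{Preliminaries}\label{sec:prelim}

Let $e_0,\dots,e_d$ be the unit vectors of $\mathbb{N}^{1+d}$, and put $|a|=2a_0+a_1+\dots+a_d$. Distances in $\RR^{1+d}$ are parabolic.

\subsection{The post-Lie algebra of decorated planar trees}

Fix a set of vertex labels $\Xi_l$, where $\Xi_0$ means that there is no noise. A label stands for the noise edge of \cite{R}, which we always place rightmost. We suppress kernel types, since they play no role in the algebra. A \emph{planar tree} is an ordered expression
\[
X^bI_{a_1}(\tau_1)\cdots I_{a_r}(\tau_r)\,\Xi_l,\qquad b,a_1,\dots,a_r\in\mathbb{N}^{1+d},
\]
where the $\tau_j$ are planar trees.

Let $\tilde{\cV}$ be the free Lie algebra on the planted trees $I_a(\tau)$. Let $\downarrow^i$ be its derivation $I_a(\tau)\mapsto I_{a-e_i}(\tau)$, which gives zero if $a_i=0$. Put $\cV=\tilde{\cV}\oplus\langle X^0,\dots,X^d\rangle$, with $[X^i,X^j]=0$ and $[v,X^i]=\downarrow^iv$ for $v\in\tilde{\cV}$. The enveloping algebra $\cU$ of $\cV$ has the ordered forests $X^bI_{a_1}(\tau_1)\cdots I_{a_r}(\tau_r)$ as a basis.

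Deformed grafting by $v\in\cV$ is the derivation of $\cV$, and hence of $\cU$, defined recursively by
\[
v\graft X^i=0,\qquad v\graft I_a(\omega\,\Xi_l)=I_a\big((v\omega+v\graft\omega)\,\Xi_l\big),\qquad\omega\in\cU.
\]
This is the post-Lie algebra of \cite[Section 4.1]{R}. To check the post-Lie axiom, consider the derivation $\mathcal{E}=[v\graft,v'\graft]-(v\graft v'-v'\graft v+[v,v'])\graft$. It satisfies $\mathcal{E}I_a(\omega\Xi_l)=I_a((\mathcal{E}\omega)\Xi_l)$, so it vanishes by induction on the height.

For any post-Lie algebra, $\graft$ extends to the enveloping algebra \cite{ELM}. The extension satisfies $1\graft\omega=\omega$ and $(v\omega)\graft\omega'=v\graft(\omega\graft\omega')-(v\graft\omega)\graft\omega'$. The Grossman--Larson product $\omega\ast\omega'=\omega_{(1)}(\omega_{(2)}\graft\omega')$ satisfies $\omega\graft(\omega'\graft\omega'')=(\omega\ast\omega')\graft\omega''$. Induction on the length of $\omega$ gives
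\begin{align}\label{eq:gen}
\omega\graft I_a(\Xi_l)=I_a(\omega\,\Xi_l).
\end{align}
The recentering coaction $\Delta^+$ of \cite{R} is the transpose of the action $\omega\ast(\omega'\Xi_l):=(\omega\ast\omega')\Xi_l$. Note that $I_a(\omega\ast\tau)=\omega\graft I_a(\tau)$.

\subsection{Regularity structures in a chart}\label{ssec:chart}

Fix an irrational $\alpha\in(0,1)$; this is no restriction, as $\alpha$ may be decreased. Fix $\kappa<2$ larger than every number $n\alpha+k<2$ with $n,k\in\mathbb{N}$. Let $\cL=\partial_t-\Delta$. Let $K$ be the compactly supported truncation of the heat kernel from \cite{H}, so that $\cL(K\ast v)=K\ast\cL v=v+R\ast v$ with $R$ smooth and compactly supported. We consider $\RR^N$-valued systems
\begin{align}\label{eq:flat}
\cL v=\sum_{l=1}^m\sigma_l(v)\xi_l+B(v,\partial v),
\end{align}
with $B$ a polynomial of degree at most two in $\partial v$. As in \cite{BGHZ}, one non-planar regularity structure serves for all of them.

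Put $\epsilon=0$ at a noise vertex, and $\epsilon=2$ at a drift vertex $\Xi_0$. A vertex with decoration $X^b$ and outgoing edges $a_1,\dots,a_r$ has \emph{weight} $|b|+\epsilon-\sum|a_j|$. A tree with $n$ noises and total weight $k$ has \emph{index} $(n,k)$, \emph{degree} $n\alpha+k$, and homogeneity $n\alpha+k-2$.

The trees of negative homogeneity form a finite set $\mathfrak{N}$. They have edge decorations in $\{0,e_1,\dots,e_d\}$, satisfy $\sum|a_j|\le\epsilon$ at each vertex, and have $n\ge1$ and $k\le1$. Every drift vertex has two derivative edges, with one exception: if $k=1$ and there is no polynomial decoration, then one drift vertex has a single derivative edge.

Let $\Upsilon_B[\tau](v,\partial v)$ be the elementary differential of \cite{BCCH}, divided by the symmetry factor. An edge differentiates a coefficient in $v$ or in $\partial_iv$, in the direction given by its branch, and a decoration $X^i$ takes a total derivative. Let $\mathfrak{S}\subset\mathfrak{N}$ consist of the unplanted trees with no polynomial at the root. A smooth spatially periodic noise $\xi$ and constants $C\in\RR^{\mathfrak{S}}$ define an admissible renormalised model $Z^{\np}(\xi,C)$ \cite{BHZ}. We write $\Upsilon_B[C]=\sum_\tau C(\tau)\Upsilon_B[\tau]$.

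All norms are local. Let $\cR$ be the reconstruction operator, and $\mathcal{K}$ the abstract convolution with $K$, truncated at $\kappa$. For $V\in\mathcal{D}^\kappa$ with values in the span of $\one$, the $X_i$ and the $\cI\tau$, put $\bQ(V)=\sum\sigma_l(V)\Xi_l+B(V,\partial V)$. We use three known facts.
\begin{itemize}
\item[(F1)] \cite[Sections 3--5]{H} The maps $V\mapsto\bQ(V)\in\mathcal{D}^{\kappa+\alpha-2}$, $V\mapsto\mathcal{K}\bQ(V)\in\mathcal{D}^\kappa$ and $V\mapsto\cR\bQ(V)\in C^{\alpha-2}$ are locally Lipschitz, jointly in $V$ and the model, and $\cR\mathcal{K}=K\ast\cR$. Admissible models converge as soon as the $\Pi_x\tau$ with $\tau\in\mathfrak{N}$ converge in the model seminorms.
\item[(F2)] \cite[Sections 3 and 5]{BCCH} Call $V$ \emph{coherent} if $V-\cI\bQ(V)$ is polynomial below homogeneity $\kappa$. This is equivalent to
\begin{align}\label{eq:coh}
V=v\one+v'\cdot X+\sum_{\tau\in\mathfrak{N}}\Upsilon_B[\tau](v,v')\,\cI\tau .
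\end{align}
For a coherent $V$ and the model $Z^{\np}(\xi,C)$, we have $\cR\bQ(V)=Q(v)$, where
\[
Q(v):=\sum_l\sigma_l(v)\xi_l+B(v,\partial v)+\Upsilon_B[C](v,\partial v).
\]
\item[(F3)] \cite[Section 7]{H}, \cite[Section 5]{BCCH} Suppose that $Z^{\np}(\xi_\ep,C_\ep)$ converges, that the coefficients converge in $C^\infty_{\rm loc}$, and that the smooth initial data converge in $C^\eta$ for some $\eta>0$. Then the solutions of $\cL v=Q(v)$ converge locally uniformly up to the explosion time of the limit. At positive times they are reconstructions of coherent elements that converge in $\mathcal{D}^\kappa$.
\end{itemize}

We also need the standard fact that the $\Upsilon[\tau]$, $\tau\in\mathfrak{N}$, are linearly independent as functions of the system. To isolate $\tau$, take one coordinate for each vertex and one extra coordinate. Give each vertex, as its only coefficient, the product of the coordinates of its children, or of their derivatives along derivative edges. Multiply by the extra coordinate if the vertex carries $X^i$. Now evaluate the root component where all variables vanish, except $\partial_i$ of the extra coordinate. Only $\tau$ contributes.

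\section{Cointeraction}\label{sec:coint}

\subsection{All cointeracting renormalisations}

Let $\mathcal{W}\subset\tilde{\cV}$ be spanned by the elements $I_a(\Xi_l)$.

\begin{proposition}\label{prop:univ}
Let $\mathcal{P}$ be a post-Lie algebra, with elements $Y^i$ such that $[Y^i,Y^j]=0$ and $\mathcal{P}\graft Y^i=0$. Let $\phi:\mathcal{W}\to\mathcal{P}$ be linear, with $[\phi(w),Y^i]=\phi(\downarrow^iw)$. Then there is a unique post-Lie morphism $S:\cV\to\mathcal{P}$ that extends $\phi$ and sends $X^i$ to $Y^i$.
\end{proposition}

\begin{proof}
By \eqref{eq:gen}, the map $\omega\otimes w\mapsto\omega\graft w$ is a bijection from $\cU\otimes\mathcal{W}$ onto the span of the planted trees. So we must put
\begin{align}\label{eq:S}
S(\omega\graft w)=S(\omega)\graft\phi(w),
\end{align}
and extend multiplicatively to brackets and forests. This defines $S$ by induction on the height. At each stage $S$ is a Lie morphism. Indeed, $S(\omega)\graft$ is a combination of compositions of derivations that kill $Y^i$, so
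\[
[S(\omega)\graft\phi(w),Y^i]=S(\omega)\graft\phi(\downarrow^iw)=S\big(\downarrow^i(\omega\graft w)\big).
\]
The set of $y\in\cV$ with $S(v\graft y)=Sv\graft Sy$ for all $v\in\cV$ is a Lie subalgebra that contains the $X^i$. Suppose that it contains all planted trees in the forest $\omega$. Then $S(v\ast\omega)=Sv\ast S\omega$, and therefore
\[
S(v\graft(\omega\graft w))=S(v\ast\omega)\graft\phi(w)=Sv\graft(S\omega\graft\phi(w)).
\]
So it contains $\omega\graft w$, and by induction it is all of $\cV$.
\end{proof}

Let $\mathfrak{R}$ be the space of linear maps $\phi:\mathcal{W}\to\tilde{\cV}$ that commute with every $\downarrow^i$. For $\phi\in\mathfrak{R}$, let $S_\phi:\cU\to\cU$ be the multiplicative extension of the morphism obtained with $\mathcal{P}=\cV$ and $Y^i=X^i$.

\begin{theorem}\label{thm:coint}
\begin{enumerate}
\item For every $\phi\in\mathfrak{R}$, the map $S=S_\phi$ satisfies the cointeraction identities
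\begin{align}\label{eq:coint}
S(\omega\ast\omega')=S\omega\ast S\omega',\qquad S(\omega\graft\omega')=S\omega\graft S\omega'.
\end{align}
\item Conversely, let $S$ be an endomorphism of the bialgebra $\cU$, with concatenation and deshuffling, that fixes the $X^i$ and satisfies the first identity. Then $S=S_\phi$ for a unique $\phi\in\mathfrak{R}$.
\item Give the labels arbitrary regularities. If $\phi$ does not lower regularity, then neither does $S_\phi$. In particular $S_\phi$ preserves the positive part of $\cU$, and \eqref{eq:coint} restricts to it.
\end{enumerate}
\end{theorem}

\begin{proof}
The products $\graft$ and $\ast$ on $\cU$ are built from concatenation, deshuffling and the post-Lie product of $\cV$. As $S_\phi$ preserves all three, the first point follows.

In the second point, $S$ preserves the space $\cV$ of primitive elements and its bracket. It also preserves $v\graft v'=v\ast v'-vv'$. Since $I_a(\tau)=[I_{a+e_i}(\tau),X^i]$, we have $\tilde{\cV}=[\cV,\cV]$, so $S\tilde{\cV}\subset\tilde{\cV}$. Moreover $S$ commutes with $\downarrow^i=[\,\cdot\,,X^i]$. Hence $S|_{\mathcal{W}}\in\mathfrak{R}$, and Proposition \ref{prop:univ} applies.

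The third point follows from \eqref{eq:S}, because all products are additive in the regularity.
\end{proof}

\begin{example}\label{ex:lie}
Let $c$ be a Lie monomial in $r$ trees. Let $I_a(c)$ be the average of the $r$ ways to apply $I_a$ to one of its trees and $I_0$ to the others. For instance,
\[
I_a([\tau,\tau'])=\tfrac12[I_a(\tau),I_0(\tau')]+\tfrac12[I_0(\tau),I_a(\tau')].
\]
Then $\downarrow^iI_a(c)=I_{a-e_i}(c)$. So every Lie polynomial $c$ defines an element of $\mathfrak{R}$, which sends $I_a(\Xi_0)$ to $I_a(\Xi_0)+I_a(c)$ and fixes the other generators. We call the resulting map $S_c$.

Suppose that $c$ has no brackets. Then $S_cI_a(\tau)=I_a(M\tau)$, where
\[
M(\omega\Xi_l)=S_c(\omega)\ast(\Xi_l+\one_{l=0}\,c).
\]
This is the deformed insertion of \cite[Section 4.2]{R}. Thus $M$ and $S_c$ are the transposes of $\Delta^-$ and $\Delta^-_{\rm non\text{-}root}$, evaluated on a character. Identity \eqref{eq:coint} reads $M(\omega\ast\tau)=S_c\omega\ast M\tau$, which is the transpose of
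\[
(\mathrm{Id}\otimes\Delta^+_0)\Delta^-=m^{1,3}(\Delta^-_{\rm non\text{-}root}\otimes\Delta^-)\Delta^+_0
\]
from \cite[Section 4.3]{R}. Extended decorations are additional labels, into which one inserts only trees of the same regularity. That version is therefore a case of the third point.
\end{example}

\subsection{Elementary differentials on a Lie group}

From now on the labels are $\Xi_0,\dots,\Xi_m$, together with new labels $\Omega_1,\dots,\Omega_d$, for which $\epsilon=1$. Write the jet of a map $\RR^{1+d}\to G$ as $g\exp(\sum_{a\ne0}p_a\sx^a/a!)$. Put $p_i=p_{e_i}$ and $p=(p_1,\dots,p_d)$. Let $\mathcal{A}$ be the algebra of functions of the jet that are smooth in $g$ and polynomial in the $p_a$.

The Lie algebra $\mathfrak{h}=\g[\sx]\oplus\langle X^i\rangle$, with $[\zeta,X^i]=\partial\zeta/\partial\sx_i$, acts on $\mathcal{A}$ by derivations. An element $\zeta\in\g[\sx]$ acts by the derivative $E_\zeta$ along right multiplication by $e^{s\zeta}$, and $X^i$ acts by the total derivative $D_i$. So $\mathcal{A}\otimes\mathfrak{h}$ is a post-Lie algebra, with the pointwise bracket and $(\psi\otimes\zeta)\graft(\psi'\otimes\zeta')=\psi\,(\zeta\psi')\otimes\zeta'$.

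Put $F(\Xi_l)=f_l$ and $F(\Omega_i)=p_i$. By Proposition \ref{prop:univ}, there is a post-Lie morphism $I_a(\tau)\mapsto F(\tau)\sx^a/a!$, where
\begin{align}\label{eq:F}
F\big(X^bI_{a_1}(\tau_1)\cdots I_{a_r}(\tau_r)\Xi\big)=D^bE_{\zeta_1\sx^{a_1}/a_1!}\cdots E_{\zeta_r\sx^{a_r}/a_r!}F(\Xi)\Big|_{\zeta_j=F(\tau_j)} .
\end{align}
We extend $F$ to Lie polynomials by the pointwise bracket. For a vector group $G=\RR^N$ it reduces to $\Upsilon$, up to symmetry factors. By the uniqueness in Proposition \ref{prop:univ}, composing this morphism with $S_c$ replaces $f_0$ by $f_0+F(c)$. So the renormalised equation is
\begin{align}\label{eq:ren}
\mathcal{N}(g)=\sum_lf_l(g)\xi_l+\big(f_0+F(c)\big)(g,g^{-1}\partial g).
\end{align}

\begin{example}\label{ex:heis}
Brackets are needed, as the familiar pure area path shows. Let $G$ be the Heisenberg group, let $f_1,f_2$ be constant generators of $\g$, and let $f_0=0$. For $\alpha<\eta<1$, the noise $\xi=N^{1-\eta/2}(\cos Nt,\sin Nt)$ tends to zero in $C^{\alpha-2}$ as $N\to\infty$.

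If $c$ is a combination of trees labelled by $\Xi_0,\Xi_1,\Xi_2$, then $F(c)$ is a constant in $\langle f_1,f_2\rangle$. Start \eqref{eq:ren} at the identity, and write $\log g=a_1f_1+a_2f_2+a_3[f_1,f_2]$. Convergence of $(a_1,a_2)$ forces $F(c)$ to be bounded. But then
\[
a_3=\tfrac12\int(a_1\,da_2-a_2\,da_1)=\tfrac12N^{1-\eta}t+O(1)
\]
diverges. The counterterm $-\frac12N^{1-\eta}[\Xi_1,\Xi_2]$ removes the divergence.
\end{example}

\section{Planar models}\label{sec:models}

\subsection{The regularity structure}

Let $L_{n,k}$ be the span of the planar trees of index $(n,k)$, modulo the combinations on which $F$ vanishes for all $G$ and $f$. Put
\[
L=\bigoplus_{n\alpha+k<2}L_{n,k}.
\]
Superscripts $\nu=(n,k)$ denote components. Since $\alpha$ is irrational, the degree determines the index.

\begin{lemma}
The space $L$ is a finite-dimensional graded nilpotent Lie algebra. We have $L_{n,k}=0$ for $k<0$, $L_{0,0}=0$ and $L_{0,1}=\langle\Omega_1,\dots,\Omega_d\rangle$.
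\end{lemma}

\begin{proof}
Give $p_a$ the weight $|a|$. Then $E_{\zeta\sx^a}$ lowers weights by $|a|$, and $D_i$ raises them by $|e_i|$. So $F(\tau)=0$ unless $\sum|a_j|\le\epsilon$ at every vertex. In that case each vertex contributes either $0$ or at least $\alpha$ to the degree.

Consider a vertex that contributes $0$ and has at most one child. If it is a drift vertex, then its edge has $|a|=2$ and $F$ vanishes. Otherwise it is of the form $I_{e_j}(\tau)\Omega_i$, and $F(I_{e_j}(\tau)\Omega_i)=\delta_{ij}F(\tau)$ allows us to delete it. So $L$ is spanned by trees in which every vertex with at most one child contributes at least $\alpha$. There are finitely many of these, and those with $n=0$ are the $\Omega_i$.

Finally, $F(I_{e_i}(\tau)I_0(\tau')\Omega_i)=[F(\tau),F(\tau')]$. This gives the bracket, in which we discard degrees above $2$.
\end{proof}

We keep track of the index by formal parameters. Let
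\[
\bA=\RR[\lambda,\mu]/(\lambda^n\mu^k:n\alpha+k\ge2),\qquad\deg\lambda=\alpha,\quad\deg\mu=1.
\]
Smooth functions are evaluated at points with coordinates in $\bA$ by Taylor expansion. The \emph{scaled data} are $\lambda f_l$ for $l\ge1$, and $\mu^2f_0(g,p/\mu)$. By the weight count above, the scaled version of $F(\tau)$ is homogeneous of degree $n$ in $\lambda$, and of weight $k$ in $\mu$ and the $p_a$ jointly. For $k\le1$, it depends only on $(g,p)$ and is affine in $p$.

An \emph{admissible point} is a pair $j=(g,\pi)$, where $g$ is an $\bA$-valued point of $G$ and $\pi\in\g^d\otimes\bA$ has only terms of degree at least $1$. For $\ell\in L$, let $\ell(j)\in\g\otimes\bA$ be its scaled elementary differential at $j$. At a \emph{real point} $j=(g,\mu p)$ this is $\sum\lambda^n\mu^kF(\ell^{(n,k)})(g,p)$. Finitely many real points, for finitely many $(G,f)$, determine $\ell$.

A \emph{pair} $\gamma=(h,w)\in\exp(L)\times L^d$ defines the map $\gamma(j)=(g\,h(j),w(j))$. Put $a=\log h$ and $\theta=w-e^{-\ad a}\Omega$. On jets, $\gamma$ is right multiplication by $e^{a(j)}e^{\sum\theta_i(j)\sx_i}$. Taylor's formula and \eqref{eq:F} therefore give
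\begin{align}\label{eq:taylor}
\ell\circ\gamma=\Big(e^{I_0(a)}\,e^{\sum_iI_{e_i}(\theta_i)}\Big)\ast\ell .
\end{align}
In particular $\ell\circ\gamma\in L$. The same formula defines $\Xi_0\circ\gamma\in L$.

We call $\gamma$ \emph{positive} if $w-\Omega$, or equivalently $\theta$, has only terms of degree greater than $1$. A positive pair preserves admissible points. By \eqref{eq:taylor}, the map $\ell\mapsto\ell\circ\gamma$ is then a Lie automorphism, equal to the identity plus terms that raise the degree. Hence the positive pairs form a group $\mathcal{G}$ under composition.

Let $U$ be the enveloping algebra of $L$ modulo degrees at least $2$, and let $U_+$ be its augmentation ideal. The group $\mathcal{G}$ acts on both by $\gamma\ast\omega=h\,(\omega\circ\gamma)$.

\begin{definition}
The planar regularity structure of \eqref{eq:main} is $T=U^*\oplus U_+^*$, with the transposed action of $\mathcal{G}$. Degree $\beta$ has homogeneity $\beta$ in $U^*$, and homogeneity $\beta-2$ in $U_+^*$.
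\end{definition}

\begin{remark}\label{rem:compare}
The elements of $T$ are linear forms on ordered forests. By \eqref{eq:taylor}, the action is the transposed Grossman--Larson product, as in \cite{R}. There are three differences. We divide by the relations between elementary differentials. We add the labels $\Omega_i$, because the nonlinear operator $\mathcal{N}$ produces brackets with $g^{-1}\partial_ig$. We also allow forests in the negative sector.
\end{remark}

\subsection{The renormalised lift}

A \emph{counterterm} is an element $c\in L$, without component of index $(0,1)$, such that $F(c)=\Upsilon[C]$ on all vector groups for some $C\in\RR^{\mathfrak{S}}$. The constants $C$ are unique, by linear independence. For example, one may take any combination of planar versions of trees in $\mathfrak{S}$, plus any brackets.

Let $\vartheta(v)$ be the Maurer--Cartan form in a chart $\chi$ of $G$. With $v=\chi(g)$, equation \eqref{eq:ren} becomes
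\begin{align}\label{eq:inchart}
\cL v=\vartheta(v)^{-1}\Big(\text{right side of \eqref{eq:ren}}+\sum_iD\vartheta(v)[\partial_iv]\,\partial_iv\Big).
\end{align}
In the exponential chart $ge^v\mapsto v$ at $g$, we have $\vartheta(v)=(1-e^{-\ad v})/\ad v$. This expression also makes sense on $L$.

Given a smooth $\xi$ and a counterterm $c$, define $A:\RR^{1+d}\to L$ by
\begin{align}\label{eq:lift}
\begin{gathered}
A(y)=\sum_{i\ge1}y_i\Omega_i+(K\ast P)(y),\qquad P=\vartheta(A)^{-1}\Big(\Phi+\sum_iD\vartheta(A)[\partial_iA]\,\partial_iA\Big),\\
\Phi=\Big(\sum_l\xi_l\,\Xi_l+\Xi_0+c\Big)\circ(H,W),\qquad H=e^A,\qquad W=H^{-1}\partial H.
\end{gathered}
\end{align}
Each component of $P$ involves only components of $A$ of smaller degree, so there is a unique solution. We have $P^{(0,1)}=0$. The \emph{residual} is $E=\mathcal{N}(H)-\Phi=\vartheta(A)(R\ast P)$. For every admissible $j=(g,\pi)$, the map $y\mapsto gH(y)(j)$ solves the scaled equation \eqref{eq:ren} up to the error $E(y)(j)$.

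We recentre in two steps. Put $\gamma^0_x=(H(x),\Omega)$ and $\tilde w=W(x)\circ(\gamma_x^0)^{-1}$. Split $\tilde w=\tilde w_{<1}+\tilde w_{\ge1}$ by degree. Its component of degree $1$ is $\Omega$, so
\[
\gamma_x:=(1,\tilde w_{\ge1})\circ\gamma_x^0
\]
is positive. Elements of degree less than $1$ have $k=0$ and do not depend on $\pi$. Hence
\begin{align}\label{eq:centre}
(H(x),W(x))\circ\gamma_x^{-1}=(1,\Omega+\tilde w_{<1}).
\end{align}

\begin{definition}
Put $\gamma_{xy}=\gamma_y\circ\gamma_x^{-1}=(h_{xy},w_{xy})$, so that $h_{xy}=(H(x)^{-1}H(y))\circ\gamma_x^{-1}$. Put $E_x=E\circ\gamma_x^{-1}$. The \emph{planar lift} $Z^{\pl}(\xi,c)$ consists of the $\gamma_{xy}$ and of
\[
\Pi_x(y)=\big(h_{xy},\ \Pi_x^-(y)\big)\in U\oplus U_+,\qquad\Pi_x^-(y)=\cL_yh_{xy}-h_{xy}E_x(y).
\]
\end{definition}

The algebraic axioms of a model hold by construction: $\gamma_{xz}=\gamma_{yz}\circ\gamma_{xy}$ and $\Pi_x=\gamma_{xy}\ast\Pi_y$. Convergence of planar lifts is meant in the usual model seminorms of \cite{H}.

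\subsection{Comparison with a chart}

Write \eqref{eq:inchart} as the system \eqref{eq:flat} plus the term $c^\chi(v,\partial v)$ that comes from $F(c)$. We define the \emph{discrepancy} $\delta^\chi(v,\partial v)$, affine in $\partial v$, by
\begin{align}\label{eq:delta}
c^\chi=\delta^\chi+\Upsilon_{B+\delta^\chi}[C].
\end{align}
So \eqref{eq:inchart} is the equation $\cL v=Q(v)$ of (F2), for the drift $B+\delta^\chi$.

\begin{lemma}\label{lem:delta}
Equation \eqref{eq:delta} has a unique solution. It lies in a finite-dimensional space of functions that does not depend on $(C,c)$. It is a sum of terms $\delta^{\chi,\nu}$ of index $\nu=(n,k)$, with $n\ge1$ and $n\alpha+k<2$.

There is an element $\rho\in L$ such that $F(\rho)(g,p)$ is the value at $(0,p)$ of the discrepancy in the exponential chart at $g$. The map $c\mapsto(C,\rho)$ is a bijection from the counterterms onto $\RR^{\mathfrak{S}}\times L_{\rm br}$, where $L_{\rm br}\subset L$ consists of the elements that vanish on all vector groups.
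\end{lemma}

\begin{proof}
An affine drift enters a negative tree only at the exceptional vertex with a single derivative edge. So $\Upsilon_{B+\delta}[C]-\Upsilon_B[C]$ does not depend on $\partial v$, and it is linear in the gradient part of $\delta$. Thus \eqref{eq:delta} first determines the gradient part of $\delta$, and then the rest.

The gradient part of $\delta$ and the trees with an exceptional vertex both have $k=1$, and hence $n\alpha<1$. So the correction has index $(n,0)$ with $n\alpha<2$. This proves the first paragraph.

In the exponential chart, the derivatives of $\sigma_l$, $B$ and $c^\chi$ at $(0,p)$ are universal composites of brackets and of the operators $E_\zeta$, applied to $f_l$, $f_0$, $F(c)$ and $p$. This follows from Taylor's formula, as in \eqref{eq:taylor}. The value $\delta^\chi(0,p)$ is built from these derivatives and from $p=F(\Omega)$. So it equals $F(\rho)$ for some $\rho\in L$.

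For arbitrary $C$ and $c$, the difference $\rho^\nu-c^\nu$ depends only on $C$ and on components of $c$ with fewer noises. So $c\mapsto\rho$ is bijective for fixed $C$. On a vector group the exponential charts are translations, so $F(\rho)=\delta$. This vanishes exactly when $F(c)=\Upsilon[C]$.
\end{proof}

\begin{example}
Let $\Theta(C)$ be the counterterm with constants $C$ and $\rho=0$. If $C$ is supported on trees with $k=0$, then $F(\Theta C)(g)$ is simply $\Upsilon[C](0)$, computed in the exponential chart at $g$. Since $\vartheta(v)^{-1}=1+\frac12\ad v+\cdots$, we find for instance
\[
\Theta\big(I_0(\Xi_1)\Xi_2\big)=I_0(\Xi_1)\Xi_2+\tfrac12[\Xi_1,\Xi_2].
\]
In general, $\Theta$ also has a quadratic part.
\end{example}

We order the indices lexicographically. In the next lemma, $Q_\ep$ and $\bQ_\ep$ refer to the scaled system with drift $B+\delta_\ep$, where $\delta_\ep=\delta^\chi_\ep$. This is a real system in $\RR^N\otimes\bA$, so (F1) and (F2) apply to it.

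\begin{lemma}\label{lem:lift}
Suppose that $Z^{\np}(\xi_\ep,C_\ep)$ converges. Let $v_\ep:\RR^{1+d}\to\RR^N\otimes\bA$ be smooth. Assume that $v_\ep^{(0,0)}=v_*$ is constant, and that $v_\ep^{(0,1)}(y)=y\cdot p+\mathrm{const}$ for a fixed spatial gradient $p$. Put $e_\ep=\cL v_\ep-Q_\ep(v_\ep)$. Then $v_\ep=\cR V_\ep$ for a coherent $V_\ep\in\mathcal{D}^\kappa$ with the following property.

Suppose that the components of $\delta_\ep$, $v_\ep$ and $e_\ep$ of index less than $\nu$ converge locally uniformly. Then so do those of $V_\ep$, in $\mathcal{D}^\kappa$. Moreover,
\[
Q_\ep(v_\ep)^\nu-\delta_\ep^\nu(v_*,p)\quad\text{converges in }C^{\alpha-2}.
\]
If all components of $\delta_\ep$, $v_\ep$ and $e_\ep$ converge, then $V_\ep$ converges.
\end{lemma}

\begin{proof}
We have $v=K\ast Q(v)+s$, where $s=K\ast e-R\ast v$. The $C^\kappa$ norm of $s$ is controlled by the local supremum norms of $e$ and $v$, since $\kappa<2$. Let $\mathbf{s}$ be the Taylor lift of $s$, and solve
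\[
V=\mathcal{K}\bQ(V)+\mathbf{s}.
\]
Every monomial of $\bQ(V)$ in $V-v_*\one$ and $\partial V$ either has a coefficient of positive degree, or has at least two factors. So $\bQ(V)^\nu$ involves only components of $V$ of smaller index, and the equation has a unique solution, which is coherent. By (F2), $\cR V$ solves the same triangular equation as $v$. Hence $\cR V=v$.

The term $\bQ(V)^\nu$ involves only the components of $\delta$ of index at most $\nu$. The component $\delta^\nu$ already carries the factor $\lambda^n$, so it meets only the part of $V$ without $\lambda$. It therefore enters as $\delta^\nu(v_*,p)\one$. All claims now follow from (F1) by induction on the index.
\end{proof}

The proof uses only locally Lipschitz operations. So the estimates apply to differences, and they are uniform when the data range over compact sets.

\subsection{Convergence}

\begin{theorem}\label{thm:model}
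\begin{enumerate}
\item For every smooth noise $\xi$ and every counterterm $c$, the planar lift $Z^{\pl}(\xi,c)$ is a model for $T$, including the analytic bounds.
\item A sequence $Z^{\pl}(\xi_\ep,c_\ep)$ converges if and only if both $Z^{\np}(\xi_\ep,C_\ep)$ and $\rho_\ep$ converge.
\item In that case $\delta_\ep^\chi$ converges in $C^\infty_{\rm loc}$, for every $G$, every $f$ and every chart $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Steps 1--3 we assume that $Z^{\np}(\xi_\ep,C_\ep)$ and $\rho_\ep$ converge, and we drop $\ep$ from the notation. The first point is the case of a constant sequence.

\smallskip
\emph{Step 1: the discrepancies converge.} We show by induction on $\nu$ that $A^\nu$ and $E^\nu$ converge locally uniformly, and that $\delta^{\chi,\nu}$ converges for all $G$, $f$ and $\chi$. This is trivial for $\nu=(0,1)$. Assume it for all smaller indices.

Fix a real point $j=(g,\mu p)$. In the exponential chart at $g$, apply Lemma \ref{lem:lift} to $v(y)=A(y)(j)$. Here $Q(v)=P(j)$ and $e=\vartheta(v)^{-1}E(j)$. As finitely many real points determine an element of $L$, we find that
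\begin{align}\label{eq:key}
P^\nu-\rho^\nu\quad\text{converges in }C^{\alpha-2}.
\end{align}
Since $\rho^\nu$ converges, so do $P^\nu$, $A^\nu$ and $E^\nu$.

Now take any chart $\chi$ around $g$, and put $v(y)=\chi(gH(y)(j))$. The components of $v$ and $e$ up to index $\nu$ are polynomials in those of $A$ and $E$, so they converge. Hence $Q(v)^\nu=\cL v^\nu-e^\nu$ converges as a distribution. By Lemma \ref{lem:lift}, the constant $\delta^{\chi,\nu}(\chi(g),\vartheta^{-1}p)$ converges.

The point $(g,p)$ was arbitrary, and $\delta^{\chi,\nu}$ lies in a finite-dimensional space. So it converges in $C^\infty_{\rm loc}$. This closes the induction and gives the third point.

\smallskip
\emph{Step 2: the recentering converges.} Let $\gamma$ be a convergent sequence of positive pairs with first component $H(x)$, and let $j=(g,\mu p)$ be real. Put
\begin{align}\label{eq:vx}
v(y)=\chi\Big(g\,\big(H(x)^{-1}H(y)\big)(\gamma^{-1}j)\Big).
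\end{align}
This is the formal solution at the admissible point $\gamma^{-1}j$, so its error is $E(y)(\gamma^{-1}j)$. By Step 1 and Lemma \ref{lem:lift}, $v=\cR V$ with $V$ coherent and convergent. Also $v(x)=v_*$.

Differentiate \eqref{eq:coh} and evaluate the smooth model at $x$. Symbols of positive homogeneity drop out, which gives
\begin{align}\label{eq:grad}
\partial v(x)=v'(x)+\sum_{\deg\tau<1}\Upsilon_{B+\delta}[\tau](v_*)\,(\Pi^{\np}_x\partial\cI\tau)(x).
\end{align}
The trees in this sum have $k=0$. So their scaled coefficients contain neither $\delta$ nor $v'$, and have degree $\deg\tau<1$. Thus $\partial v(x)$ and $v'(x)$ agree in degrees at least $1$.

Take $\gamma=\gamma_x^0$ and the exponential chart. Then $\partial v(x)=\tilde w(j)$. As $v'(x)$ converges, so does $\tilde w_{\ge1}$. Hence $\gamma_x$ and $E_x$ converge, locally uniformly.

\smallskip
\emph{Step 3: the analytic bounds.} Now take $\gamma=\gamma_x$ in \eqref{eq:vx}, so that $v(y)=\chi(g\,h_{xy}(j))$. By \eqref{eq:centre} and \eqref{eq:grad},
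\begin{align}\label{eq:vprime}
v'(x)=\mu\,\vartheta(v_*)^{-1}p+\text{terms of degree less than }1.
\end{align}
The last terms contain no $\mu$, so they do not depend on $p$.

We claim that each symbol in $V(x)$ has a coefficient of degree at most its homogeneity. This is clear for $\one$ and $X_i$, and for $\cI\tau$ with $k=0$. If $k=1$, then each term in the coefficient of $\cI\tau$ is $\lambda^n$ times one further factor. This factor is $\mu$, or $v'(x)$, or comes from the gradient part of $\delta$. In each case it has degree at most $1$, which proves the claim.

So the component of $V(x)$ of degree $\beta$ contains only symbols of homogeneity at least $\beta$. Since $\beta<\kappa$, the $\mathcal{D}^\kappa$ bound shows that the same component of $v(y)$ is $O(|y-x|^\beta)$. In the exponential chart this reads
\begin{align}\label{eq:hbound}
|(\log h_{xy})^\beta|\lesssim|y-x|^\beta .
\end{align}
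The same bound follows for $h_{xy}^\beta$. Test $\Pi_x^-$ at scale $r\le1$ around $x$, and move $\cL$ onto the test function. Since $E_x$ is bounded, the component of degree $\beta$ is $O(r^{\beta-2})$.

By \eqref{eq:taylor}, the bound on the structure group follows once we know that $|w_{xy}^\beta|\lesssim|y-x|^{\beta-1}$ for $\beta>1$. Put $r=|y-x|$ and $z=y+re_i$. Then $\log h_{yz}=r\Omega_i+\ell$, where $\ell$ has only components with $n\ge1$. From $h_{xz}=h_{xy}(h_{yz}\circ\gamma_{xy})$ we get
\[
r\,w_{xy,i}=\log(h_{xy}^{-1}h_{xz})-\ell\circ\gamma_{xy}.
\]
A component of the last term involves only components of $w_{xy}$ with fewer noises. By \eqref{eq:hbound} and induction on $n$, the right side is $O(r^\beta)$ in degree $\beta$.

The same estimates hold for differences, with constants that tend to zero. So the planar lifts converge.

\smallskip
\emph{Step 4: the planar model contains the non-planar model.} Let $G=\RR^N$, so that $\delta=0$, and let $j=(g,\mu p)$ be real. Let $Y$ be the expression \eqref{eq:coh} for the scaled system, with $v=g$ and $v'=\mu p$.

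Each coefficient in $Y$ has degree equal to the homogeneity of its symbol. So the terms of $\bQ(Y)$ of non-negative homogeneity vanish in $\bA$, and $\bQ(Y)=\sum_{\tau\in\mathfrak{N}}\Upsilon[\tau](j)\,\tau$ exactly. The structure group commutes with products and derivatives, and with $\cI$ up to polynomials. Hence $V(y)=\Gamma^{\np}_{yx}Y$ is coherent. For $v=\Pi_x^{\np}Y$, fact (F2) gives
\begin{align}\label{eq:contain}
Q(v)=\sum_{\tau\in\mathfrak{N}}\Upsilon[\tau](j)\,\Pi_x^{\np}\tau .
\end{align}

By admissibility of the model, $v(y)=g'+y\cdot\pi'+(K\ast Q(v))(y)$. Here $\pi'-\mu p$ comes from trees with $\deg\tau>1$, so $j'=(g',\pi')$ is admissible. Comparing with \eqref{eq:lift} gives $v(y)=g'+A(y)(j')$.

By \eqref{eq:centre}, the $1$-jet of $v$ at $x$ equals $\gamma_x(j')$, up to gradient terms of degree less than $1$. By the definition of $Y$, it also equals $j$, up to such terms. Hence $j'=\gamma_x^{-1}j$.

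It follows that \eqref{eq:contain} is obtained from $\Pi_x^-$ by evaluating at $j$ and projecting the symmetric algebra of $\g$ onto $\g$. By linear independence, for each $\tau\in\mathfrak{N}$ there is a fixed element of $U_+^*$, of the same homogeneity, whose planar model is $\Pi_x^{\np}\tau$. So by (F1), convergence of the planar lifts implies convergence of the non-planar models.

\smallskip
\emph{Step 5: convergence of $\rho$ is necessary.} Suppose that the planar lifts converge, and that $\rho$ converges below the index $\nu=(n,k)$. By Step 4, the induction of Step 1 runs up to \eqref{eq:key}.

Setting the components of $\rho$ with at least $n$ noises to zero changes neither $c$ nor $\gamma_x$ modulo $\lambda^n$. So by Step 2, $\gamma_x$ converges modulo $\lambda^n$. Now
\[
\cL H-HE=\gamma_x\ast\Pi_x^-,
\]
and $\Pi_x^-$ is divisible by $\lambda$. Hence $(\cL H-HE)^\nu$ converges as a distribution.

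On the other hand, $P=\cL A-\vartheta(A)^{-1}E$. So $P^\nu$ and $(\cL H-HE)^\nu$ differ by a polynomial in the lower components of $A$ and $E$, plus $\cL$ applied to such a polynomial. These converge. So $P^\nu$ converges, and by \eqref{eq:key} so does $\rho^\nu$.
\end{proof}

\begin{corollary}
Let $\xi_\ep$ be random, and suppose that the models $Z^{\np}(\xi_\ep,C_\ep)$ converge in probability. Then so do the planar models $Z^{\pl}(\xi_\ep,\Theta C_\ep)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:model} along almost surely convergent subsequences.
\end{proof}

This applies to the BPHZ constants whenever the convergence theorems of \cite{CH} or \cite{HS} apply. The counterterm $\Theta C_\ep$ is then deterministic, and it is the same for all $G$ and $f$.

\section{Equations on Lie groups and homogeneous spaces}\label{sec:eq}

In this section we assume that $Z^{\pl}(\xi_\ep,c_\ep)$ converges. Initial data are smooth, and converge in $C^\eta$ for some $\eta>0$. Solutions are said to converge if they converge locally uniformly until the limit leaves every compact set.

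\begin{theorem}\label{thm:group}
For every $G$ and $f$, the solutions of \eqref{eq:ren} converge. The limit $g$ depends only on the limiting planar model and the limiting initial condition. At positive times there is a locally bounded function $p(x)\in\g^d$ such that, locally uniformly,
\begin{align}\label{eq:LB}
\operatorname{dist}\Big(g(y),\ g(x)\exp\big(F(\log h_{xy})(g(x),p(x))\big)\Big)\lesssim|y-x|^\kappa .
\end{align}
\end{theorem}

\begin{proof}
Embed $G$ in a Euclidean space. Since $G$ is parallelisable, the normal bundle becomes trivial after adding $\dim G$ dimensions. A tubular neighbourhood then gives a global chart $\chi$ on $G\times\RR^q$, for some $q$. Give the second factor zero coefficients and zero initial data. In this way we may assume that $G$ has a global chart.

In this chart, \eqref{eq:ren} is the renormalised system with drift $B+\delta^\chi_\ep$ and constants $C_\ep$. By Theorem \ref{thm:model}, the drift and the non-planar models converge. So (F3) applies, after cutting off the coefficients outside a compact set. Interlacing two sequences with the same limit shows that the solution depends only on that limit.

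For \eqref{eq:LB}, fix $\ep$ and $x$. Let $\bar V$ be the coherent lift of the solution. Let $v$ and $V$ be as in Step 3, at the real point $(g(x),\mu p)$. By \eqref{eq:vprime}, we can choose $p=p(x)$ so that $v'(x)$ equals $\bar v'(x)$ when $\lambda=\mu=1$. This choice converges with $\ep$.

All coefficients of $V(x)$ have degree less than $2$, so nothing is lost by the truncation in $\bA$. Hence \eqref{eq:coh} shows that the components of $V(x)$ sum to $\bar V(x)$. It follows that
\[
\chi(g(y))=\sum_\nu v^\nu(y)+O(|y-x|^\kappa).
\]
The sum is the Taylor expansion, below degree $2$, of $\chi$ at the second point in \eqref{eq:LB}. By \eqref{eq:hbound}, its remainder is $O(|y-x|^2)$. All constants are uniform in $\ep$, so we can pass to the limit.
\end{proof}

Now let $G$ act transitively on a manifold $M$ from the right, and fix $o\in M$. Let $\zeta^\#$ be the vector field of $\zeta\in\g$, and let $s_u:T_uM\to\g$ be a smooth linear right inverse of $\zeta\mapsto\zeta^\#(u)$. For any connection $\nabla$ on $M$, consider
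\begin{align}\label{eq:M}
\partial_tu=\sum_i\nabla_{\partial_i}\partial_iu+\sum_l\varsigma_l(u)\xi_l+\varsigma_0(u,\partial u),
\end{align}
where $\varsigma_0$ is a polynomial of degree at most two in $\partial u$. This is the image of \eqref{eq:main} under $u=o.g$, for
\[
f_l=s_u\varsigma_l,\qquad f_0(u,p)=s_u\Big(\sum_i\nabla_{p_i^\#}p_i^\#+\varsigma_0(u,p^\#)\Big).
\]
All elementary differentials depend on $g$ only through $u$. However, $F(c)$ may depend on the part of $p$ that is killed by $\#$. A convergent correction of the drift removes this dependence.

\begin{theorem}\label{thm:hom}
There are convergent drifts $b_\ep(u,p)$, linear in $p$, with the following property. Let $F_\ep$ be the elementary differentials for the drift $f_0+b_\ep$. Add the counterterm
\[
F_\ep(c_\ep)(u,s_u\partial u)^\#
\]
to \eqref{eq:M}. Then the solutions converge, whether or not the initial data lift to $G$. The resulting equation is the image of \eqref{eq:ren} with drift $f_0+b_\ep$. If $c_\ep$ has only components with $k=0$, then $b_\ep=0$.
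\end{theorem}

\begin{proof}
Embed $M$ as a closed submanifold of $\RR^N$. Extend \eqref{eq:M} to a system \eqref{eq:flat} on $\RR^N$, with drift $\bar B$ and elementary differentials $\bar\Upsilon$. Consider the decoupled system for $(g,\bar u)\in G\times\RR^N$. Its planar counterterm is $(F(c),\bar\Upsilon[C])$. We use the charts $(v,z)=(\chi(g),\bar u-o.g)$, and put $\Sigma=\{z=0,\ \partial z=0\}$. On $\Sigma$, the $z$-components of the unrenormalised coefficients $\sigma_l$ and $B$ vanish.

We use the following observation twice. Suppose that, on $\Sigma$, the $z$-component of a drift $\tilde B$ does not depend on $\partial v$. Then the $z$-component of $\Upsilon_{\tilde B}[\tau]$ vanishes on $\Sigma$, for every $\tau\in\mathfrak{N}$. This follows by induction on $\tau$. All derivatives are taken in directions tangent to $\Sigma$, and every drift vertex is differentiated in the gradient.

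Let a prime denote the part that is linear in the gradient. Apply the observation to $B$. It shows that, on $\Sigma$, the $z$-component of $\delta'$ is $-k_\ep$, where
\[
k_\ep(u,p)=F(c_\ep)'(u,p)^\#-\bar\Upsilon[C_\ep]'(u,p^\#).
\]
So $k_\ep$ converges by Theorem \ref{thm:model}. It is zero if $c_\ep$ has only components with $k=0$. Put
\[
b_\ep(u,p)=s_u\big(k_\ep(u,s_up^\#)-k_\ep(u,p)\big),\qquad\bar b_\ep(u,\partial u)=k_\ep(u,s_u\partial u).
\]
The difference in $b_\ep$ is tangent to $M$, since the terms with $\bar\Upsilon$ cancel. Both drifts lie in fixed finite-dimensional spaces, so $\bar b_\ep$ has a convergent extension to $\RR^N$.

Add $b_\ep$ and $\bar b_\ep$ to the two drifts. This does not change the gradient parts of the counterterms. So for both factors, the added drift and the counterterm together have the gradient part $F(c_\ep)'(u,s_up^\#)^\#$. In particular, the equation on $G$ projects to the stated equation on $M$.

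Moreover, the $z$-component $r_\ep(u)$ of the total renormalised drift on $\Sigma$ no longer depends on the gradient. This total drift is $\tilde B_\ep+\Upsilon_{\tilde B_\ep}[C_\ep]$, where $\tilde B_\ep$ is the new unrenormalised drift plus its discrepancy. The discrepancy is affine in $(b_\ep,\bar b_\ep)$, so $\tilde B_\ep$ converges by Theorem \ref{thm:model}.

The gradient part of $\Upsilon_{\tilde B_\ep}[C_\ep]$ equals that of $\Upsilon_B[C_\ep]$, whose $z$-component vanishes on $\Sigma$. Hence the observation applies to $\tilde B_\ep$. So $r_\ep$ is the $z$-component of $\tilde B_\ep$ on $\Sigma$, and it converges. It lies in a fixed finite-dimensional space, so it too has a convergent extension to $\RR^N$.

A drift without gradient dependence changes no counterterm. So the equation on $M$ is the restriction of the system on $\RR^N$ with the convergent drift $\bar B+\bar b_\ep-r_\ep$, renormalised by $C_\ep$. We conclude by (F3).
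\end{proof}

\end{document}
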